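\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pg}{\mathcal{P}_\gamma}
\newcommand{\Pc}{\mathcal{P}_{\gamma,c}}

\title{Wilson lines at strong coupling, one plaquette at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Forsstr\"om, Lenells and Viklund on the small $\beta$ asymptotics of Wilson lines in the $\Z_n$ lattice Higgs model. The proof covers every $n$, every dimension and the whole original parameter range, and it gives a smaller error term. We insert the plaquettes bordering the line one by one and use the positivity of the high-temperature weights. Neither a Poisson approximation nor a cluster expansion is needed.
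\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Lattice gauge theories go back to Wegner~\cite{Weg} and Wilson~\cite{Wil}. When the gauge field is coupled to a Higgs field, open paths as well as loops carry gauge invariant observables, called Wilson lines. The strong coupling regime of such models has been studied since the work of Osterwalder and Seiler~\cite{OS} and of Fradkin and Shenker~\cite{FS}.

For the structure group $\Z_n$, Forsstr\"om, Lenells and Viklund~\cite{FLV} determined the behavior of rectangular Wilson lines at small inverse temperature $\beta$. Up to an explicit error, the expectation is a product with one factor for each edge of the path and one for each plaquette bordering it. In this paper we derive that product by telescoping a ratio of partition functions. We begin by fixing the notation.

\subsection{Preliminary notation}
Let $m,n\geq 2$, and let $\rho$ be a faithful one-dimensional representation of $\Z_n$. We write $E_N$ and $P_N$ for the sets of positively oriented edges and plaquettes of the box $B_N=[-N,N]^m\cap\Z^m$. A \emph{$1$-chain} $\eta$ is a formal sum of edges with coefficients $\eta[e]$ in $\Z$ or $\Z_n$, and $|\eta|$ is the number of edges in its support. The boundary $\partial p$ of a plaquette is the $1$-chain that runs once around its four sides. For $\sigma\colon E_N\to\Z_n$, $\phi\colon B_N\to\Z_n$, $\omega\colon P_N\to\Z_n$ and an edge $e$ from $x$ to $y$, we put
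\[
 \sigma(\eta)=\sum_{e\in E_N}\eta[e]\sigma(e),\qquad
 d\phi(e)=\phi(y)-\phi(x),\qquad
 \partial\omega=\sum_{p\in P_N}\omega(p)\,\partial p .
\]

\subsection{The fixed length lattice Higgs model}
For $\beta,\kappa\geq0$, let $\E_{N,\beta,\kappa}$ be the expectation under which the pair $(\sigma,\phi)$ has probability proportional to
\[
 \exp\Bigl(2\beta\sum_{p\in P_N}\real\rho\bigl(\sigma(\partial p)\bigr)
 +2\kappa\sum_{e\in E_N}\real\rho\bigl(\sigma(e)-d\phi(e)\bigr)\Bigr).
\]
This is the measure of~\cite{FLV}, where the sums run over both orientations of each cell.

\subsection{Wilson loops and Wilson lines}\label{sec: paths}
Let $R$ be an axis-parallel rectangle with corners in $\Z^m$ and both side lengths at least $7$. Throughout, $\gamma$ is the $1$-chain obtained by running in one direction along the whole boundary of $R$, or along an arc of it. We call such a $\gamma$ a \emph{rectangular path}. Its Wilson line observable and the expectation of interest are
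\[
 L_\gamma=\rho\bigl(\sigma(\gamma)-d\phi(\gamma)\bigr),\qquad
 \langle L_\gamma\rangle_{\beta,\kappa}=\lim_{N\to\infty}\E_{N,\beta,\kappa}[L_\gamma].
\]
The limit exists because $\E_{N,\beta,\kappa}[L_\gamma]$ is non-decreasing in $N$, by Ginibre's inequality~\cite{Gin}. This is the only result we quote. It serves only to define $\langle L_\gamma\rangle_{\beta,\kappa}$, since our estimates hold for each large $N$.

Let $\Pg$ be the set of plaquettes with a side in $\supp\gamma$, and let $\Pc$ consist of those with more than one such side. We take $N$ so large that $B_N$ contains all of them. Two opposite sides of a plaquette cannot both belong to $\gamma$. Hence a plaquette in $\Pc$ has exactly two sides in $\gamma$, and they meet at a corner of $R$. It follows that
\begin{equation}\label{eq: counts}
 |\Pc|\leq4,\qquad |\Pg|\leq 2m|\gamma|,
\end{equation}
and that for each $p\in\Pg$, one of $\partial p$ and $-\partial p$ agrees with $\gamma$ on all their common edges. (In~\cite{FLV}, the plaquettes of $\Pg$ carry that orientation. This does not affect their number.)

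\subsection{Functions and parameters}
For $a\geq0$ and $j\in\Z_n$, let
\begin{equation}\label{eq: phi}
 \hat\varphi_a(j)=\sum_{\substack{r,s\geq0\\ r-s\equiv j \bmod n}}\frac{a^{r+s}}{r!\,s!},
 \qquad \varphi_a(j)=\frac{\hat\varphi_a(j)}{\hat\varphi_a(0)},
\end{equation}
and put
\[
 \zeta=\sum_{j\neq0}\varphi_\beta(j),\qquad \xi=\max_{j\neq0}\varphi_\kappa(j),\qquad K=(16m)^2 .
\]
For $\kappa>0$ and $r\in\{0,1,2\}$, define
\[
 A_r=\sum_{j\in\Z_n}\varphi_\beta(j)\,\varphi_\kappa(j)^{4-r}
 \Bigl(\frac{\varphi_\kappa(j+1)}{\varphi_\kappa(1)}\Bigr)^{r},
 \qquad \alpha=\frac{A_1}{A_0},\qquad \alpha_c=\frac{A_2}{A_0}.
\]
The numbers $\zeta$, $\xi$ and $\alpha$ are the $\zeta_\beta$, $\xi_\kappa$ and $\alpha(\beta,\kappa)$ of~\cite{FLV}. Our only assumption on the parameters is
\begin{equation}\label{eq: assumption}
 K\zeta<\xi ,
\end{equation}
which in particular forces $\kappa>0$.

\subsection{Main results}
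We first state the result for $\Z_2$, where all the quantities are explicit. Theorem~\ref{thm: main} gives the same two estimates for every $\Z_n$.

\begin{theorem}[Small $\beta$ asymptotics]\label{thm: Z2}
Let $m\geq2$ and $n=2$, so that
\[
 \zeta=\tanh2\beta,\qquad \xi=\tanh2\kappa,\qquad
 \alpha=\frac{1+\zeta\xi^2}{1+\zeta\xi^4},\qquad \alpha_c=\frac{1+\zeta}{1+\zeta\xi^4}.
\]
Let $\gamma$ be a rectangular path, and assume~\eqref{eq: assumption}. Then
\begin{equation}\label{eq: product}
 \langle L_\gamma\rangle_{\beta,\kappa}
 =\xi^{|\gamma|}\,\alpha^{|\Pg|-|\Pc|}\,\alpha_c^{|\Pc|}\,e^{\theta}
 \qquad\text{with}\qquad |\theta|\leq128m^2\,|\Pg|\,\zeta^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq: difference}
 \Bigl|\langle L_\gamma\rangle_{\beta,\kappa}-\xi^{|\gamma|}\alpha^{|\Pg|}\Bigr|
 \leq C\,\xi^{|\gamma|}\alpha^{|\Pg|}\,\zeta ,
\end{equation}
where
\begin{equation}\label{eq: C}
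 C=\alpha^{-|\Pg|}\Bigl(|\Pc|+K\bigl((1+K\zeta)^{|\gamma|}-1\bigr)\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
Theorems~1.3 and~11.1 of~\cite{FLV} assert~\eqref{eq: difference}, for $\Z_2$ and $\Z_n$ respectively, with an explicit constant $C^{(0)}$ in place of $C$. They assume~\eqref{eq: assumption} and also an upper bound on $\kappa$, which we do not need. In Appendix~\ref{app: constants} we check that $C\leq C^{(0)}$, so both theorems follow from ours. One denominator in $C^{(0)}$ is tacitly taken to be positive in~\cite{FLV}; our estimates do not require this either.
\end{remark}

\begin{remark}
The relative error in~\eqref{eq: product} tends to zero whenever $|\gamma|\zeta^2\to0$, uniformly in $\kappa$ subject to~\eqref{eq: assumption}. This includes paths with $|\gamma|\zeta\to\infty$.
\end{remark}

\subsection{Outline of the proof and comparison with other work}
The proof has three steps. First, the high-temperature representation expresses $\xi^{-|\gamma|}\E_{N,\beta,\kappa}[L_\gamma]$ as a ratio of two sums over sets of plaquettes, both with non-negative terms. The sums become equal if the plaquettes of $\Pg$ are forbidden.

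Second, we bound the weight of a set of $k\geq2$ plaquettes by $\zeta^2(\zeta/\xi)^{k-2}$. Some geometry is needed here, because each edge of $\gamma$ that the plaquettes cancel gains a factor $\xi^{-1}$. We obtain the bound by cutting the lattice into slabs.

Third, we restore the plaquettes of $\Pg$ one at a time. Each insertion multiplies each sum by a one-plaquette factor, up to an error $O(\zeta^2)$. The product of these factors is~\eqref{eq: product}.

The first step is classical, see~\cite{MM}, and appears for $\Z_n$ as \cite[Proposition~4.1]{FLV}. The proof in~\cite{FLV} continues with a case analysis of the plaquettes near $\gamma$, estimates for four exceptional events, and a Poisson approximation. Lemma~\ref{lem: slabs} and Proposition~\ref{prop: insertion} below replace these parts.

The shortest earlier approach that we know of is Forsstr\"om's~\cite{F1,F2}. She applies a cluster expansion to the same representation and uses that only clusters meeting $\gamma$ contribute. For $\Z_2$, small $\beta$ and any $\kappa>0$, she shows that $\log\langle L_\gamma\rangle_{\beta,\kappa}$ is an affine function of $|\gamma|$ up to an exponentially small error, for straight lines and for rectangular loops of fixed shape \cite[Theorem~1.3]{F2}. She also indicates extensions to other paths and groups. At fixed $\beta$ this is finer than~\eqref{eq: product}, and we do not recover it. On the other hand, its constants are series over clusters, and it rests on the convergence theorem for such series. The argument below needs only one geometric series.

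The recursion~\eqref{eq: recursion} in our third step is the site-addition identity for polymer gases. Together with telescoping, it underlies the methods of Gruber and Kunz~\cite{GK} and Dobrushin~\cite{Dob}; see~\cite{BFP} for an account. There it is combined with a fixed point argument or an induction. We need neither, since with non-negative weights the partition function is monotone in the volume. Counting connected sets by spanning walks is standard and is also used in~\cite{FLV}, and slicing is a familiar way to bound the area of a surface from below.

\subsection{Structure of the paper}
Section~\ref{sec: functions} records two properties of $\varphi_a$. Sections~\ref{sec: representation}, \ref{sec: activity} and~\ref{sec: insertion} supply the ingredients for the three steps, and Section~\ref{sec: main} combines them. Appendix~\ref{app: constants} compares the constants.

\section{Properties of the functions $\varphi_a$}\label{sec: functions}

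Multiplying the power series of $e^{a\rho(g)}$ and $e^{a\rho(g)^{-1}}$ and using $\rho(g)^n=1$, we get
\begin{equation}\label{eq: fourier}
 e^{2a\real\rho(g)}=\sum_{j\in\Z_n}\hat\varphi_a(j)\rho(g)^j,\qquad g\in\Z_n .
\end{equation}
The next lemma is the well-known unimodality of the heat kernel on a cycle.

\begin{lemma}\label{lem: monotone}
For every $a\geq0$, the function $\varphi_a$ is even, and it is non-increasing on $\{0,1,\dots,\lfloor n/2\rfloor\}$. In particular, $\xi=\varphi_\kappa(\pm1)\leq1$.
\end{lemma}

\begin{proof}
Let $Tf(j)=f(j-1)+2f(j)+f(j+1)$. By~\eqref{eq: phi}, $\hat\varphi_a=e^{a(T-2)}\mathbf 1_{\{0\}}$, which is a non-negative combination of the functions $T^k\mathbf 1_{\{0\}}$. So it is enough to show that $T$ preserves the two stated properties. Suppose that $f$ has them, and put $h=\lfloor n/2\rfloor$ and $\Delta(j)=f(j)-f(j+1)$. Then $Tf$ is even, and
\[
 Tf(j)-Tf(j+1)=\bigl(\Delta(j-1)+\Delta(j)\bigr)+\bigl(\Delta(j)+\Delta(j+1)\bigr).
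\]
Both brackets are non-negative for $0\leq j<h$. Indeed, $\Delta\geq0$ on this range, and evenness gives $\Delta(-1)=-\Delta(0)$ and $\Delta(h)\in\{0,-\Delta(h-1)\}$.
\end{proof}

From now on we assume~\eqref{eq: assumption}, so that $K\zeta<\xi\leq1$. In the sum defining $A_r$, the term $j=0$ equals $1$, and by the lemma each other term is at most $\varphi_\beta(j)\xi^{4-2r}$. Hence
\begin{equation}\label{eq: A bounds}
 1\leq A_r\leq1+\zeta,\qquad r=0,1,2 .
\end{equation}

\section{The high-temperature representation}\label{sec: representation}

For $\eta\in\{0,\gamma\}$ and $X,\Lambda\subseteq P_N$, define the \emph{activity} and the \emph{partition function}
\begin{equation}\label{eq: activity}
 w_\eta(X)=\sum_{\substack{\omega\colon P_N\to\Z_n\\ \supp\omega=X}}\ \prod_{p\in X}\varphi_\beta\bigl(\omega(p)\bigr)
 \prod_{e\in E_N}\frac{\varphi_\kappa\bigl((\eta+\partial\omega)[e]\bigr)}{\varphi_\kappa(\eta[e])},
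 \qquad Z_\eta(\Lambda)=\sum_{X\subseteq\Lambda}w_\eta(X).
\end{equation}
Note that $\prod_e\varphi_\kappa(\eta[e])=\xi^{|\eta|}$. Since $w_\eta\geq0$ and $w_\eta(\emptyset)=1$, the function $Z_\eta$ is non-decreasing in $\Lambda$ and is at least $1$.

\begin{proposition}\label{prop: representation}
We have $\E_{N,\beta,\kappa}[L_\gamma]=\xi^{|\gamma|}\,Z_\gamma(P_N)/Z_0(P_N)$.
\end{proposition}

\begin{proof}
Substitute $\tau=\sigma-d\phi$. Then $\sigma(\partial p)=\tau(\partial p)$ and $L_\gamma=\rho(\tau(\gamma))$, so $\phi$ drops out. Thus $\E_{N,\beta,\kappa}[L_\gamma]=I_\gamma/I_0$, where
\[
 I_\eta=\E^0\Bigl[\rho\bigl(\tau(\eta)\bigr)\prod_{p\in P_N}e^{2\beta\real\rho(\tau(\partial p))}\Bigr]
\]
and, under $\E^0$, the $\tau(e)$ are independent with law proportional to $e^{2\kappa\real\rho(\cdot)}$. By~\eqref{eq: fourier} and the orthogonality of characters,
\begin{equation}\label{eq: moments}
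 \E^0\bigl[\rho(\tau(e))^j\bigr]=\varphi_\kappa(-j)=\varphi_\kappa(j).
\end{equation}
Expanding each plaquette factor by~\eqref{eq: fourier} and then applying~\eqref{eq: moments} at each edge, we obtain
\[
 \frac{I_\eta}{\hat\varphi_\beta(0)^{|P_N|}}
 =\sum_{\omega}\E^0\bigl[\rho\bigl(\tau(\eta+\partial\omega)\bigr)\bigr]\prod_{p\in P_N}\varphi_\beta\bigl(\omega(p)\bigr)
 =\xi^{|\eta|}Z_\eta(P_N).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem: local}
The following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item If no plaquette of $X$ shares a side with a plaquette of $Y$, then $w_\eta(X\cup Y)=w_\eta(X)w_\eta(Y)$.
\item If $X\cap\Pg=\emptyset$, then $w_\gamma(X)=w_0(X)$.
\item If $p$ has exactly $r$ sides in $\gamma$, then $1+w_\gamma(\{p\})=A_r$ and $1+w_0(\{p\})=A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factor of an edge $e$ in~\eqref{eq: activity} depends on $\omega$ only through the plaquettes with side $e$, and it equals $1$ if none of them is in $X$. This gives (i) and (ii). For (iii), write $\partial\omega=\pm j\,\partial p$ with $j\neq 0$, where the sign makes $\pm\partial p$ agree with $\gamma$ on their common edges (see Section~\ref{sec: paths}). By evenness, $p$ contributes $\varphi_\beta(j)$, each side in $\supp\eta$ contributes $\varphi_\kappa(j+1)/\varphi_\kappa(1)$, and each other side contributes $\varphi_\kappa(j)$. Now sum over $j$.
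\end{proof}

\section{An upper bound on the activity}\label{sec: activity}

The following lemma contains all the geometry in the proof. It says that a few plaquettes cannot shorten $\gamma$ by much.

\begin{lemma}\label{lem: slabs}
If $\omega\colon P_N\to\Z_n$ is supported on exactly $k$ plaquettes, then
\[
 |\gamma+\partial\omega|\geq|\gamma|-\max(k-2,0).
\]
\end{lemma}

\begin{proof}
By a \emph{slab} we mean the set of all edges in $E_N$ joining two consecutive hyperplanes $\{x_i=a\}$ and $\{x_i=a+1\}$. The slabs partition $E_N$. A slab contains at most two edges of $\gamma$, and if it contains two, then they lie on opposite sides of $R$, at distance at least $7$. A plaquette $p$ meets exactly two slabs. In each of them it has two sides, which are at distance $1$ and have opposite signs in $\partial p$.

Fix a slab $S$. Form a graph with vertex set $S$ by linking two elements whenever they are sides of the same plaquette of $\supp\omega$. Because of the opposite signs, the coefficients of $\partial\omega$ sum to zero over each component of this graph. So, over a component containing exactly one edge of $\gamma$, the coefficients of $\gamma+\partial\omega$ sum to $\pm1\neq0$ in $\Z_n$, and at least one of them is non-zero.

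If fewer than $7$ plaquettes of $\supp\omega$ meet $S$, then no component contains two edges of $\gamma$. In this case $\gamma+\partial\omega$ has at least as many edges in $S$ as $\gamma$ does. There are at most $\lfloor2k/7\rfloor$ other slabs, and each contains at most two edges of $\gamma$. Therefore $|\gamma|-|\gamma+\partial\omega|\leq2\lfloor2k/7\rfloor$. This bound equals $0$ for $k\leq3$, equals $2$ for $k=4$, and is at most $4k/7\leq k-2$ for $k\geq5$.
\end{proof}

Call two distinct plaquettes \emph{adjacent} if they share a side, and define connected sets of plaquettes accordingly. A plaquette is adjacent to at most $8m$ others.

\begin{lemma}\label{lem: tail}
Let $\eta\in\{0,\gamma\}$ and $p\in P_N$. Then $w_\eta(\{p\})\leq\zeta$ and
\[
 \sum_{\substack{X\ni p\text{ connected}\\ |X|\geq2}}w_\eta(X)\leq\frac{K}{3}\,\zeta^2 .
\]
\end{lemma}

\begin{proof}
Let $|X|=k$. The product over edges in~\eqref{eq: activity} is at most $\xi^{|\eta+\partial\omega|-|\eta|}$, and hence at most $\xi^{-\max(k-2,0)}$. This is clear for $\eta=0$ and follows from Lemma~\ref{lem: slabs} for $\eta=\gamma$. Summing over the non-zero values of $\omega$ on $X$ gives
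\[
 w_\eta(X)\leq\zeta^k\xi^{-\max(k-2,0)},
\]
and the first claim is the case $k=1$. A connected set $X\ni p$ of size $k$ is the range of a walk of $2(k-1)$ steps from $p$, obtained by going around a spanning tree. So there are at most $(8m)^{2(k-1)}=(K/4)^{k-1}$ such sets. By~\eqref{eq: assumption}, the sum in the lemma is at most
\[
 \frac{K\zeta^2}{4}\sum_{k\geq2}\Bigl(\frac{K\zeta}{4\xi}\Bigr)^{k-2}\leq\frac{K}{3}\,\zeta^2 .\qedhere
\]
\end{proof}

\section{Inserting one plaquette}\label{sec: insertion}

We now show that the effect of one more plaquette on $Z_\eta$ hardly depends on which plaquettes are already present.

\begin{proposition}\label{prop: insertion}
Let $\eta\in\{0,\gamma\}$, $\Lambda\subseteq P_N$ and $p\in P_N\smallsetminus\Lambda$. Then
\[
 -16m\,\zeta^2\leq\log\frac{Z_\eta(\Lambda\cup\{p\})}{Z_\eta(\Lambda)}-\log\bigl(1+w_\eta(\{p\})\bigr)\leq\frac{K}{3}\,\zeta^2 .
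\]
\end{proposition}

\begin{proof}
We omit the subscript $\eta$. Sort the subsets of $\Lambda\cup\{p\}$ that contain $p$ according to the connected component $X$ of $p$. The rest of such a subset is an arbitrary subset of $\Lambda_X$, the set of plaquettes in $\Lambda$ sharing no side with a plaquette of $X$. By Lemma~\ref{lem: local}(i),
\begin{equation}\label{eq: recursion}
 Q\coloneqq\frac{Z(\Lambda\cup\{p\})}{Z(\Lambda)}
 =1+\sum_{\substack{X\subseteq\Lambda\cup\{p\}\\ X\ni p\text{ connected}}}w(X)\,\frac{Z(\Lambda_X)}{Z(\Lambda)} .
\end{equation}
Since $Z(\Lambda_X)\leq Z(\Lambda)$, Lemma~\ref{lem: tail} yields
\begin{equation}\label{eq: upper}
 1\leq Q\leq1+w(\{p\})+\frac K3\,\zeta^2\leq1+2\zeta\leq e^{2\zeta}.
\end{equation}
This holds for every $\Lambda$ and $p$. The set $\Lambda$ is obtained from $\Lambda_{\{p\}}$ by inserting at most $8m$ plaquettes, so~\eqref{eq: upper} implies $Z(\Lambda_{\{p\}})/Z(\Lambda)\geq e^{-16m\zeta}\geq1-16m\zeta$. Keeping only the term $X=\{p\}$ in~\eqref{eq: recursion} and using $w(\{p\})\leq\zeta$, we find
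\begin{equation}\label{eq: lower}
 Q\geq1+w(\{p\})-16m\,\zeta^2 .
\end{equation}
The logarithm is increasing and $1$-Lipschitz on $[1,\infty)$, so the proposition follows from~\eqref{eq: upper} and~\eqref{eq: lower}.
\end{proof}

\section{Main result, and proof of Theorem~\ref{thm: Z2}}\label{sec: main}

When $n=2$ we have $\hat\varphi_a(0)=\cosh2a$ and $\hat\varphi_a(1)=\sinh2a$. Theorem~\ref{thm: Z2} is therefore a special case of the next result.

\begin{theorem}[Small $\beta$ asymptotics for $\Z_n$]\label{thm: main}
Let $m,n\geq2$, let $\beta,\kappa\geq0$ satisfy $(16m)^2\zeta<\xi$, and let $\gamma$ be a path along the boundary of a rectangle with side lengths at least $7$. Then~\eqref{eq: product} holds, and~\eqref{eq: difference} holds with the constant~\eqref{eq: C}.
\end{theorem}

\begin{proof}
Write $M=|\Pg|$ and $c=|\Pc|$. List the plaquettes of $\Pg$ as $p_1,\dots,p_M$, and let $\Lambda_i=(P_N\smallsetminus\Pg)\cup\{p_1,\dots,p_i\}$. By Lemma~\ref{lem: local}(ii), $Z_\gamma(\Lambda_0)=Z_0(\Lambda_0)$. Hence
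\[
 \log\frac{Z_\gamma(P_N)}{Z_0(P_N)}
 =\sum_{i=1}^M\biggl(\log\frac{Z_\gamma(\Lambda_i)}{Z_\gamma(\Lambda_{i-1})}
 -\log\frac{Z_0(\Lambda_i)}{Z_0(\Lambda_{i-1})}\biggr).
\]
By Proposition~\ref{prop: insertion} and Lemma~\ref{lem: local}(iii), the $i$th term differs from $\log\alpha_c$ if $p_i\in\Pc$, and from $\log\alpha$ otherwise, by at most
\[
 (K/3+16m)\zeta^2\leq K\zeta^2/2=128m^2\zeta^2 .
\]
Applying Proposition~\ref{prop: representation} and letting $N\to\infty$, we obtain~\eqref{eq: product}.

To deduce~\eqref{eq: difference}, put $W=\xi^{-|\gamma|}\langle L_\gamma\rangle_{\beta,\kappa}$, $x=K\zeta<1$ and $u=e^{2M\zeta}$. By~\eqref{eq: A bounds}, the logarithms of $\alpha$, $\alpha_c$ and $\alpha_c/\alpha$ are at most $\zeta$ in absolute value. Since $|\theta|\leq xM\zeta/2$, it follows from~\eqref{eq: product} that $W$ and $\alpha^M$ are both at most $u$, and that their logarithms differ by at most $c\zeta+xM\zeta/2$. Now $c\zeta\leq x$ by~\eqref{eq: counts}, and $M\zeta/2\leq u-1$. So the mean value theorem gives
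\[
 |W-\alpha^M|\leq\bigl(c\zeta+x(u-1)\bigr)u\leq c\zeta+x(u-1)+x(u-1)u=c\zeta+x(u^2-1).
\]
Finally, $u^2\leq e^{8m\zeta|\gamma|}\leq e^{x|\gamma|/2}\leq(1+x)^{|\gamma|}$, again by~\eqref{eq: counts}. Thus $|W-\alpha^M|\leq C\alpha^M\zeta$, which is~\eqref{eq: difference}.
\end{proof}

\appendix

\section{Comparison of the constants}\label{app: constants}

We keep the notation $M$, $c$ and $x$ of the last proof. If $\beta=0$, both sides of~\eqref{eq: difference} vanish, so let $\beta>0$. Then $0<x<\xi<1$, the last inequality because $\xi$ is the mean of a non-constant variable of modulus one, by~\eqref{eq: moments}. The constant in \cite[Theorems~1.3 and~11.1]{FLV} is
\[
 C^{(0)}=\alpha^{-M}\bigl(C^{(1')}+C^{(1'')}+C^{(1''')}+C^{(1'''')}\bigr)+C^{(2i)}+C^{(2ii)}+C^{(2iii)} .
\]
Two of the terms, defined in \cite[Lemma~9.2]{FLV}, are
\begin{align*}
 C^{(1')}&=K\,\frac{(1+x)^{|\gamma|}(1+x\xi^{-2})^{c}-1}{\xi(1-\xi)(1-x/\xi)}
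 +K\,\frac{(1+x^2/\xi)^{|\gamma|}(1+x\xi^{-2})^{c}-1}{(1-\xi)(1-x)}
 \geq K\bigl((1+x)^{|\gamma|}-1\bigr),\\
 C^{(1''')}&=\frac{(1+x)^c-1}{\zeta}\,(1+x\xi^2)^{|\gamma|}\geq Kc\geq c .
\end{align*}
Therefore
\begin{equation}\label{eq: comparison}
 C\leq\alpha^{-M}\bigl(C^{(1')}+C^{(1''')}\bigr).
\end{equation}
The terms $C^{(1'')}$, $C^{(1'''')}$, $C^{(2ii)}$ and $C^{(2iii)}$ are non-negative: they are sums of products of non-negative factors, divided by some of $1-\xi$, $1-x$, $1-x/\xi$ and $1-x/(4\xi)$.

The remaining term $C^{(2i)}$ is a positive number divided by $D=1-(2m-1)M\zeta^2\xi^8$. In \cite[Lemma~10.7]{FLV}, $D$ arises as a lower bound for a probability by which one divides, so the condition $D>0$ is implicit there. Some such condition is needed for the formula as printed, since $C^{(0)}\to-\infty$ as $D\uparrow0$. When $D>0$, the inequality~\eqref{eq: comparison} gives $C\leq C^{(0)}$. Whatever the sign of $D$, it shows that~\eqref{eq: difference} holds with $C$ replaced by the six other terms of $C^{(0)}$.

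\end{document}
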